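# Local smoothing for the Dirac equation on asymptotically conic manifolds: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciafesta and de Suzzoni proved a global local-smoothing estimate for the Dirac equation on small long-range perturbations of Euclidean $\mathbb R^3$. We remove the smallness assumption and determine exactly when the estimate holds, on every asymptotically conic spin manifold of dimension $n\ge2$ and for every mass. The conditions are nontrapping, the absence of decaying harmonic spinors, and a sharp spectral gap on the cross-section at infinity. We also characterize the uniform resolvent bound in Agmon–Hörmander spaces, and we construct a nontrapping asymptotically Euclidean metric on $\mathbb R^3$ for which local smoothing fails.

## 1. Introduction

### 1.1 Known results

Let $D$ be the Dirac operator of a Riemannian metric $g$. Put $H=D+m\beta$ with $m\ge0$, and $u(t)=e^{-itH}u_0$. Cacciafesta and de Suzzoni [CdS, Theorem 1.1] proved that

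$$\|\langle x\rangle^{-3/2-\eta}u\|_{L^2_tL^2_x}+\|\langle x\rangle^{-1/2-\eta}\nabla u\|_{L^2_tL^2_x}\le C_\eta\|Hu_0\|_{L^2},\qquad \eta>0,\tag{1}$$

when $g$ is a small long-range perturbation of the flat metric on $\mathbb R^3$, with three derivatives controlled. They also treated some exact warped products.

To my knowledge, the later global estimates for such ends all require smallness or exact symmetry of the metric.

- Cacciafesta, de Suzzoni and Meng [CSM] deduced Strichartz estimates from (1), for small perturbations decaying faster than $|x|^{-1}$.
- Herr and Hong [HH] and Cho [Cho] treat small time-dependent perturbations with $m>0$. In particular, Cho bounds $\langle x\rangle^{-3/2-\eta}u$ in $L^2_tH^s_x$ when the decay is faster than $|x|^{-2}$.
- Exact warped products are treated in [BCSZ], and exact two-dimensional cones in [DYZ].
- Large potentials on flat space are treated in [EGG].

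Large nontrapping metrics are well understood for scalar equations [BH, SW, BR, MST]. Those results do not give (1) by perturbation, because the spin connection is then a large first-order matrix term. For smooth conic ends, Kottke and Rochon [KR] describe the low-energy Dirac resolvent off the spectrum.

### 1.2 Setting

Let $(M,g)$ be a smooth connected Riemannian spin manifold without boundary, of dimension $n\ge2$. Let $r:M\to[1,\infty)$ be smooth and proper. Assume that $\{r\ge2\}=[2,\infty)\times Z$, where $(Z,\kappa)$ is a closed Riemannian manifold. With $g_0=dr^2+r^2\kappa$, assume that for some $\sigma\in(0,1]$

$$|g-g_0|_{g_0}+r|\nabla^{g_0}g|_{g_0}\le Cr^{-\sigma},\qquad |\mathrm{Riem}_g|\le Cr^{-2}.\tag{2}$$

The constant $C$ need not be small.

The operator $D$ acts on Dirac spinors: the spinor bundle for even $n$, and the sum of the two spinor bundles for odd $n$. The parallel self-adjoint involution $\beta$ anticommutes with $D$.

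For $R\ge1$ and $j\ge0$ put $B_R=\{r<R\}$ and $\Omega_j=\{2^j\le r<2^{j+1}\}$. Define

$$a_j(u)=2^{-j/2}\|u\|_{L^2(\Omega_j)},\quad b_j(f)=2^{j/2}\|f\|_{L^2(\Omega_j)},\quad \|u\|_Y=\sup_ja_j(u),\quad \|f\|_{Y_*}=\sum_jb_j(f).$$

Three features of the geometry enter the results.

- $M$ is *nontrapping* if $r\to\infty$ at both ends of every nonconstant geodesic.
- $\mathcal N=\{\psi: D\psi=0,\ a_j(\psi)\to0\}$ is the space of decaying harmonic spinors.
- $\mu\ge0$ is the smallest absolute value of an eigenvalue of the Dirac operator of $(Z,\kappa)$, for the induced spin structure.

We write $\ker D$ for the $L^2$ kernel. If $\mu>1/2$, then $\mathcal N=\ker D$ by Lemma 8. For asymptotically Euclidean metrics on $\mathbb R^n$, $\mu=(n-1)/2$.

### 1.3 New results

**Theorem 1.** Fix $m\ge0$. Put $\gamma=1$ if $m=0$, and $\gamma=1/2$ if $m>0$. The following are equivalent.

(a) $M$ is nontrapping, $\mathcal N=0$, and $\mu\ge\gamma$.

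(b) For all $u_0\in H^1$,
$$\sup_{R\ge1}\frac1R\int_{\mathbb R}\int_{B_R}\big(|\nabla u|^2+r^{-2}|u|^2\big)\,dV\,dt\le C\|Hu_0\|^2 .$$

(c) For every compact $K$ and all $u_0\in H^1$, $\int_{\mathbb R}\|u(t)\|_{H^1(K)}^2dt\le C_K\|Hu_0\|^2$.

If (a) holds and $\mu\ge1$, the right side of (b) can be replaced by $C\|Du_0\|\,\|Hu_0\|$, with $C$ independent of $m$.

Estimate (b) implies (1) by summation over shells, and (1) implies (c). So for asymptotically Euclidean metrics on $\mathbb R^n$, $n\ge3$, **estimate (1) holds if and only if $g$ is nontrapping and has no nonzero $L^2$ harmonic spinor.**

**Theorem 2.**

(i) For any value of $\mu$, the bound
$$\|(D-\lambda)^{-1}f\|_Y\le C\|f\|_{Y_*}\qquad\text{for all }\lambda\in\mathbb C\setminus\mathbb R$$
holds if and only if $M$ is nontrapping and $\mathcal N=0$.

(ii) In that case, with $C$ independent of $m\ge0$ and $R\ge1$,
$$\int_{\mathbb R}\|e^{-itH}u_0\|^2_{L^2(B_R)}dt\le CR\,\big\|\min(1,R|D|)^{\mu}\,|D|^{-1/2}|H|^{1/2}u_0\big\|^2.\tag{3}$$

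(iii) Let $\mu\ge1$, with no assumption on $\mathcal N$. Then $M$ is nontrapping if and only if
$$\sup_{R\ge1}\frac1R\int_{\mathbb R}\|e^{-itD}u_0\|^2_{L^2(B_R)}dt\le C\|u_0\|^2\qquad\text{for all }u_0\perp\ker D.$$

In contrast with the scalar wave equation, nontrapping alone does not imply (1).

**Theorem 3.** There is a nontrapping metric on $\mathbb R^3$, with $\partial^\alpha(g-\delta)=O(\langle x\rangle^{-2-|\alpha|})$ for all $\alpha$, such that $\ker D\ne0$. For this metric (1) fails for every $m\ge0$. For $m>0$ it fails even on data orthogonal to $\ker D$.

In many cases the condition on $\mathcal N$ is automatic.

**Proposition 4.** Assume (2). Then $\mathcal N=0$ in each of the following cases.

(i) $e^{2f}g$ has nonnegative scalar curvature for some bounded smooth $f$.

(ii) $M$ is diffeomorphic to $\mathbb R^2$.

(iii) $g$ is asymptotically Euclidean on $\mathbb R^n$, $n\ge3$, and $|g-\delta|+|x||\partial g|+|x|^2|\partial^2g|$ is uniformly small. In this case $g$ is also nontrapping.

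By (iii), Theorem 1 contains [CdS, Theorem 1.1]. By (ii), on asymptotically Euclidean $\mathbb R^2$ estimate (1) holds exactly when $m>0$ and $g$ is nontrapping. Section 9 deduces massless Strichartz estimates without smallness. We do not treat time-dependent metrics, conic tips, or the hyperbolic and sub-flat ends of [CdS].

**Method and credit.** At frequency $k$ we use a spherical energy for $D^2$ in the region $r\gg\max(1,1/k)$. This follows Kato [K1], with refinements due to Agmon and Simon, and Cardoso–Vodev [CV]. In the region $r\ll1/k$ we use the first-order equation on a cylinder, in the spirit of [LM]. This replaces the Hardy inequality of [CdS] and needs no positivity. High frequencies are handled by Burq's defect-measure argument [Bu]. The passage from $D$ to $H$ is a form of the comparison principle of [RS].

## 2. Preliminaries

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_J=\chi(2^{-J}r)$. We use the following standard facts.

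**Self-adjointness and ellipticity.** Since $M$ is complete, $D$ and $D^2$ are essentially self-adjoint on $C_c^\infty$ [Che]. We have $D^2=\nabla^*\nabla+\mathrm{scal}/4$ and $|H|=\omega(|D|)$, where $\omega(k)=\sqrt{k^2+m^2}$. Applying the first identity to a cutoff of $u\in H^1_{\rm loc}$ gives

$$b_j(\nabla u)\le C\sum_{|l-j|\le1}\big(b_l(Du)+a_l(u)\big).\tag{4}$$

**The model cone.** After radial parallel transport, the Dirac operator of $g_0$ is

$$D_0=dr\cdot\Big(\partial_r+\frac{n-1}{2r}-\frac Ar\Big).\tag{5}$$

Here $A$ is self-adjoint and elliptic on $Z$, and its spectrum consists of the Dirac eigenvalues of $Z$ and their negatives [Chou]. We identify the spinor bundles of $g$ and $g_0$ by the fibrewise isometry of [BG]. By (2), the two connections then differ by $O(r^{-1-\sigma})$, and for $j\ge1$

$$b_j\big((D-D_0)u\big)\le C2^{-\sigma j}\big(b_j(\nabla u)+a_j(u)\big).\tag{6}$$

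**Kato's theorem** [K2]. For $Q$ self-adjoint and $T$ bounded,

$$\sup_{\|v\|=1}\int_{\mathbb R}\|Te^{-itQ}v\|^2dt=2\pi\sup_I\frac{\|T1_I(Q)\|^2}{|I|},\tag{7}$$

where $I$ ranges over bounded intervals.

**Semiclassical calculus** [Zw]. For $a\in C_c^\infty(T^*M)$, let $\mathrm{Op}_h(a)$ be a compactly supported quantization of $a\,\mathrm{Id}$. Since $h^2D^2$ also has scalar principal symbol,

$$\tfrac ih[h^2D^2,\mathrm{Op}_h(a)]=\mathrm{Op}_h(\{|\xi|_g^2,a\})+O_{L^2\to L^2}(h).\tag{8}$$

**Unique continuation** [Ar]. A solution of $D\psi=\lambda\psi$ on a connected manifold that vanishes on a nonempty open set vanishes identically.

**Conformal covariance** [Hi]. If $\psi$ is harmonic for $g$, then $e^{-(n-1)f/2}\psi$ is harmonic for $e^{2f}g$.

## 3. The exterior region

**Lemma 5.** There are $R_0$ and $C$ such that the following hold for all $k>0$.

(i) Let $w\in\mathrm{Dom}(D^2)$, $F=(D^2-k^2)w$ and $\mathfrak e=|\nabla w|+k|w|$. If $2^J\ge R_0\max(1,1/k)$, then
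$$\sup_{j>J}a_j(\mathfrak e)^2\le C\int_{r\ge2^J}|F|\,\mathfrak e\,dV+\frac{C}{k2^J}\,a_J(\mathfrak e)^2 .$$

(ii) If $D\psi=\pm k\psi$ and $a_j(\psi)\to0$, then $\psi=0$. The same holds for $D_0$ on $(0,\infty)\times Z$, with no condition at the tip.

*Proof.* **The spherical energy.** We work in $r\ge R_0\max(1,1/k)$, with $w$ smooth. Put $q=|dr|_g^{-2}$ and $\tilde g=q^{-1}g$. Then $|dr|_{\tilde g}=1$, and (2) gives

$$q=1+O(r^{-\sigma}),\qquad dq=O(r^{-1-\sigma}),\qquad \mathrm{Hess}_{\tilde g}\,r=r^{-1}(\tilde g-dr^2)+O(r^{-1-\sigma}).\tag{9}$$

We keep the bundle and the connection of $g$. A prime on a spinor denotes the covariant derivative along the $\tilde g$-gradient of $r$. On a level set of $r$, with the metric induced by $\tilde g$, let $\nabla^T$ be the tangential derivative and $L=(\nabla^T)^*\nabla^T$. In this proof, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the real $L^2$ product and norm on the level set, for the measure $r^{1-n}dS_{\tilde g}$.

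For a spinor $v$ and a real function $W(r)$, set

$$\Theta=\|\nabla^Tv\|^2,\qquad N=\|v'\|^2+k^2\langle qv,v\rangle+\Theta,\qquad E_W[v]=\|v'\|^2+\langle(k^2q+W)v,v\rangle-\Theta .$$

Put $\varpi=r^{-1-\sigma}+k^{-1}r^{-2}$. By (9), the measure has logarithmic derivative $O(r^{-1-\sigma})$. The derivative of the inverse tangential metric is $-2/r$ times that metric, up to $O(r^{-1-\sigma})$. Commuting radial and tangential derivatives produces a curvature term $O(r^{-2})$. Hence, for every smooth $v$,

$$E_W[v]'=2\langle v''-Lv+(k^2q+W)v,v'\rangle+\frac2r\Theta+W'\|v\|^2+O\big(\varpi N+\varpi|W|\,\|v\|^2\big).\tag{10}$$

Now take $v=r^{(n-1)/2}w$ and $\tilde F=r^{(n-1)/2}qF$. The formula for $D^2$ and (9) give

$$v''-Lv+k^2qv=-\tilde F+\mathcal E,\qquad \|\mathcal E\|\le C\varpi N^{1/2}.\tag{11}$$

For $R_0$ large, $N$ is comparable to the integral of $\mathfrak e^2\,dS_g$ over the level set.

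Write $E=E_0[v]$, so that $N=E+2\Theta$. Let $\delta(r)=\langle|\tilde F|,\,2|v'|+k|v|\rangle$. By (10) and (11),
$$E'\ge2\Theta/r-C_1\varpi N-\delta.$$
Choose $R_0$ so large that $2C_1\varpi\le1/r$ and $\int C_1\varpi\,dr\le1$ in our region. Then
$$E'+C_1\varpi E\ge\Theta/r-\delta .$$
If $\liminf_{r\to\infty}N=0$, we integrate to infinity with the factor $\exp\int C_1\varpi$ and obtain

$$E(r)+\int_r^\infty\Theta(s)\frac{ds}s\le3\int_r^\infty\delta(s)\,ds.\tag{12}$$

**Proof of (i).** By density we may take $w\in C_c^\infty$. Put $R=2^J$, $\mathcal I=\int_R^\infty\delta$ and $\bar N=R^{-1}\int_R^{2R}N$. By (11),

$$\langle v',v\rangle'=2\|v'\|^2-E+O\big(N/(kr)+\delta/k\big).$$

Average this identity against a smooth probability density on $(R,2R)$ that is $O(R^{-1})$ and has derivative $O(R^{-2})$, and integrate by parts on the left. Since $|\langle v',v\rangle|\le CN/k$, the average of $E$ is at least $-C(\bar N+\mathcal I)/(kR)$.

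Averaging (12) in the same way therefore gives

$$\int_{2R}^\infty\Theta\,\frac{ds}s\le C\mathcal I+\frac{C\bar N}{kR}.$$

Also $N=E+2\Theta\le3\mathcal I+2\Theta$ for $r\ge R$, by (12). Averaging this over $[2^j,2^{j+1}]$ for $j>J$ proves (i).

**Proof of (ii).** Take $w=\psi$, so that $F=0$. By (4), $\liminf N=0$. Thus (12) gives $E\le0$ for all large $r$. Constants may now depend on $k$, so $\varpi\le Cr^{-1-\sigma}$.

Let $\nu=\sigma/2$ and $\tau\ge1$. Define

$$p=\frac\tau r\exp(-r^{-\nu}/\nu),\qquad \varphi'=p,\qquad y=e^\varphi v,\qquad W=p^2-\frac1r,\qquad \theta=\frac2r-r^{-1-\nu}.$$

Then $|p'|\le p/r$ and $W'+\theta W=r^{-1-\nu}p^2+O(r^{-2})$. Moreover,

$$y''-Ly+(k^2q+W)y=2py'+(p'-1/r)y+e^\varphi\mathcal E.$$

Put $\tilde E=E_W[y]$ and $\Xi=\|y'\|^2+\|\nabla^Ty\|^2+(1+p^2)\|y\|^2$. By (10), uniformly in $\tau$,

$$\begin{aligned}\tilde E'+\theta\tilde E={}&(4p+\theta)\|y'\|^2+r^{-1-\nu}\big(\|\nabla^Ty\|^2+p^2\|y\|^2\big)+\theta k^2\langle qy,y\rangle\\&+2(p'-1/r)\langle y,y'\rangle+O(r^{-1-\sigma}\Xi).\end{aligned}$$

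The cross term is at most $2p\|y'\|^2+r^{-2}(p+p^{-1})\|y\|^2$ in absolute value. Here $r^{-2}p\|y\|^2\le r^{-1-\sigma}\Xi$. Also $r^{-2}p^{-1}\le C/(\tau r)$, which is absorbed by $\theta k^2q$ for large $\tau$. So there are $\tau_0$ and $R_1$ such that

$$\tilde E'+\theta\tilde E\ge(cr^{-1-\nu}-Cr^{-1-\sigma})\,\Xi\ge0\qquad(\tau\ge\tau_0,\ r\ge R_1).$$

On the other hand,

$$e^{-2\varphi}\tilde E=E+2p\langle v',v\rangle+(2p^2-1/r)\|v\|^2 .$$

Suppose $v\not\equiv0$ on some level $r_1\ge R_1$. Fix $\tau\ge\tau_0$ so large that $\tilde E(r_1)>0$. Then $\tilde E>0$ on $[r_1,\infty)$. Since $E\le0$, it follows that $\langle v',v\rangle>\|v\|^2/(4\tau)$ for large $r$. Hence $\|v\|$ grows exponentially, which contradicts $\liminf N=0$.

So $\psi$ vanishes for large $r$, and unique continuation gives $\psi=0$. Only the end was used before this last step, so the proof also applies to the cone. ∎

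## 4. The interior region

**Lemma 6.** Let $s_-<s_+$, and suppose $A$ has no spectrum in $(s_-,s_+)$. Put $G(j,l)=2^{s_+(j-l)}$ for $l\ge j$, and $G(j,l)=2^{s_-(j-l)}$ for $l<j$. Let $u\in H^1_{\rm loc}$, $\lambda\in\mathbb C$ and $f=(D-\lambda)u$. Then for $0\le j\le J$,

$$a_j(u)\le CG(j,J)a_J(u)+C\sum_{l=0}^{J+1}G(j,l)\Big[(2^{-\sigma l}+|\lambda|2^l)\,a_l(u)+b_l(f)\Big],\tag{13}$$

with $C$ independent of $u,\lambda,j,J$.

*Proof.* The cases $j\in\{0,1,J\}$ are trivial, so let $1<j<J$. Put $t=\log r$, $V=r^{(n-1)/2}u$ and $\Phi=(\partial_t-A)V$. Let $I_l$ be the $t$-interval corresponding to $\Omega_l$.

For $l\ge1$, (5) gives
$$\|V\|_{L^2(I_l\times Z)}\approx a_l(u),\qquad \|\Phi\|_{L^2(I_l\times Z)}\approx b_l(D_0u).$$
By (4) and (6), $b_l(D_0u)$ is bounded by a constant times the sum of the brackets in (13) with indices $l-1,l,l+1$.

Choose $t_0\in I_1$ and $t_1\in I_J$ with $\|V(t_0)\|\le Ca_1(u)$ and $\|V(t_1)\|\le Ca_J(u)$. Let $\Pi_+=1_{[s_+,\infty)}(A)$ and $\Pi_-=1-\Pi_+$. For $t_0\le t\le t_1$, Duhamel's formula gives

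$$\|\Pi_+V(t)\|\le e^{s_+(t-t_1)}\|V(t_1)\|+\int_t^{t_1}e^{s_+(t-t')}\|\Phi(t')\|\,dt',$$

$$\|\Pi_-V(t)\|\le e^{s_-(t-t_0)}\|V(t_0)\|+\int_{t_0}^te^{s_-(t-t')}\|\Phi(t')\|\,dt'.$$

Take $t\in I_j$. The contribution of $V(t_0)$ is covered by the term $l=1$ of (13). ∎

For $s\in\mathbb R$ put
$$\mathcal N_s=\{\psi:D\psi=0,\ a_j(\psi)=o(2^{sj})\}.$$
These spaces increase with $s$, and $\mathcal N_0=\mathcal N$. From now on we suppress the indices of sequences.

**Lemma 7.** Let $s\in\mathbb R$, and write $f=(D-\lambda)u$.

(i) Consider a sequence of triples $(u,\lambda,J)$ with $J\to\infty$, $|\lambda|2^J\to0$ and
$$\max_{j\le J+1}2^{-sj}a_j(u)\le1,\qquad 2^{-sJ}a_J(u)+\sum_{j\le J+1}2^{-sj}b_j(f)\to0.$$
Then a subsequence converges in $L^2_{\rm loc}$ to some $\psi\in\mathcal N_s$. If $\psi=0$, then $\max_{j\le J}2^{-sj}a_j(u)\to0$ along it.

(ii) If $\mathcal N_s=0$, there are $C,J_0$ and $\eta_0>0$ such that, for $J\ge J_0$ and $|\lambda|2^J\le\eta_0$,
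$$\max_{j\le J}2^{-sj}a_j(u)\le C2^{-sJ}\big(a_J(u)+a_{J+1}(u)\big)+C\sum_{j\le J+1}2^{-sj}b_j(f).\tag{14}$$

*Proof.* Choose $c\in(0,\sigma)$ so that $A$ has no spectrum in $(s-c,s)$. With $s_-=s-c$ and $s_+=s$, (13) gives
$$2^{-sj}a_j(u)\le C2^{-cj}+o(1)\qquad\text{uniformly in }j\le J.$$
By (4), the sequence is bounded in $H^1_{\rm loc}$. A subsequence therefore converges in $L^2_{\rm loc}$ to a harmonic spinor. The displayed bound gives both assertions of (i).

If (ii) failed, normalizing the left side of (14) to $1$ would give a sequence contradicting (i). ∎

**Lemma 8.**

(i) $\mathcal N_\mu=\mathcal N$. If $\mu>0$, there is a compact set $K_0$ such that
$$a_j(\psi)\le C2^{-\mu j}\|\psi\|_{L^2(K_0)}\qquad\text{for all }\psi\in\mathcal N.$$
In particular, $\mathcal N=\ker D$ if $\mu>1/2$.

(ii) $\mathcal N_s\ne0$ for every $s>\mu$.

*Proof.* (i) We may assume $\mu>0$. Let $\psi\in\mathcal N_\mu$. Take $s_\pm=\pm\mu$ in (13) and let $J\to\infty$. This gives
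$$a_j(\psi)\le C\sum_l2^{-\mu|j-l|}2^{-\sigma l}a_l(\psi).$$
Thus a bound $a_l(\psi)\le M_02^{sl}$ for all $l$, with $s\le\mu$, improves to
$$a_j(\psi)\le CM_0\,2^{\max(s-\sigma/2,\,-\mu)j}.$$
After finitely many steps we obtain $a_j(\psi)\le C2^{-\mu j}\sup_l2^{-\mu l}a_l(\psi)$. This inequality also shows that the supremum is attained at an index bounded independently of $\psi$. This proves (i).

(ii) Suppose $\mathcal N_s=0$. We may assume $\mu<s<\mu+\sigma$. Choose $\zeta\ne0$ with $A\zeta=-\mu\zeta$, and put $\psi_0=(1-\chi_1)r^{-(n-1)/2-\mu}\zeta$. Then $a_j(\psi_0)\approx2^{-\mu j}$ for large $j$. By (5) and (6), $b_j(D\psi_0)\le C2^{-(\mu+\sigma)j}$.

For $\varphi\in C_c^\infty$, (14) with $\lambda=0$ and $J$ large gives
$$|(D\psi_0,\varphi)|\le C\sup_j2^{-sj}a_j(\varphi)\le C\sum_j2^{-sj}b_j(D\varphi).$$
By the Hahn–Banach theorem there is $u$ with $Du=D\psi_0$ and $a_j(u)\le C2^{-sj}$. Then $\psi_0-u$ is a nonzero element of $\mathcal N_s$, a contradiction. ∎

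## 5. The resolvent estimate

**Proposition 9.** Let $M$ be nontrapping, and assume that $\mathcal N=0$ or $\mu\ge1$. Then for all $\lambda\notin\mathbb R$ and all $f=f_1+f_2\in L^2$ orthogonal to $\mathcal N$,
$$\|(D-\lambda)^{-1}f\|_Y\le C\big(\|f_1\|_{Y_*}+|\mathrm{Im}\,\lambda|^{-1/2}\|f_2\|\big).$$

*Proof.* Write
$$k=|\lambda|,\qquad \varepsilon=|\mathrm{Im}\,\lambda|,\qquad u_\pm=(D\mp\lambda)^{-1}f,\qquad \alpha_j=a_j(u_+)+a_j(u_-).$$
If the estimate fails, there is a sequence with

$$\sup_j\alpha_j=1,\qquad d:=\|f_1\|_{Y_*}+\varepsilon^{-1/2}\|f_2\|\to0 .\tag{15}$$

We pass to subsequences freely.

**Step 1: the far region.** We have
$$\varepsilon\|u_\pm\|^2=|\mathrm{Im}(f,u_\pm)|\le d\,(1+\varepsilon^{1/2}\|u_\pm\|),$$
so $\varepsilon\|u_\pm\|^2\to0$. Since $\|u_+\|+\|u_-\|\ge1$, it follows that $\varepsilon\to0$, and then $\|f\|\to0$. For every $J$ we also have

$$\sum_{j\le J+1}b_j(f)\le Cd\,\big(1+(k2^J)^{1/2}\big).\tag{16}$$

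Let $w=(D^2-\lambda^2)^{-1}f$, so that $u_\pm=Dw\pm\lambda w$. Let $\mathfrak e$ and $F$ be as in Lemma 5. Since $|\lambda^2-k^2|=2k\varepsilon$, we have $|F|\le|f|+2\varepsilon\mathfrak e$. Clearly $\alpha_j\le Ca_j(\mathfrak e)$. By (4), $a_j(\mathfrak e)\le C\sum_{|l-j|\le1}\alpha_l$ whenever $k2^j\ge1$.

For $2^J\ge R_0\max(1,1/k)$ it follows that
$$\int_{r\ge2^J}|F|\,\mathfrak e\le C\|f_1\|_{Y_*}+C\sum_\pm\big(\|f_2\|\,\|u_\pm\|+\varepsilon\|u_\pm\|^2\big)\to0 .$$
Lemma 5(i) now gives, uniformly in such $J$,

$$\sup_{j>J}\alpha_j^2\le o(1)+\frac C{k2^J}.\tag{17}$$

**Step 2: the case $k\to\infty$.** Fix $J$ with $2^J\ge R_0$. By (17), $\sup_{j>J}\alpha_j\to0$. So for one choice of sign, $z=\chi_{J+1}u_\pm$ satisfies $\|z\|\approx1$ and $\|(D\mp\mathrm{Re}\,\lambda)z\|\to0$. With $h=1/|\mathrm{Re}\,\lambda|$ and a fixed $\iota\in\{1,-1\}$, this reads $(hD-\iota)z=o(h)$.

Let $\mathfrak m$ be a semiclassical measure of $z$, so that $(\mathrm{Op}_h(a)z,z)\to\int a\,d\mathfrak m$. The spinors $z$ have fixed compact support and $h\nabla z$ is bounded in $L^2$. Hence $\mathfrak m\ne0$. By the equation, $\mathfrak m$ is supported in a compact subset of $\{|\xi|=1\}$.

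The factorization $h^2D^2-1=(hD+\iota)(hD-\iota)$ shows that $([h^2D^2,\mathrm{Op}_h(a)]z,z)=o(h)$. By (8), $\mathfrak m$ is invariant under the geodesic flow. Its support then contains a trapped geodesic, a contradiction.

**Step 3: the case $k\to k_0\in(0,\infty)$.** Now $\lambda$ tends to a real number $\lambda_0\ne0$. By (4), $u_\pm\to\psi_\pm$ in $L^2_{\rm loc}$, with $D\psi_\pm=\pm\lambda_0\psi_\pm$. By (17), $a_j(\psi_\pm)\to0$, so $\psi_\pm=0$ by Lemma 5(ii). Thus $\alpha_j\to0$ for each $j$. Together with (17), this contradicts (15).

**Step 4: the case $k\to0$.** We may assume $\lambda/k\to\lambda_0$, with $|\lambda_0|=1$. On the cone, put
$$U_\pm(\varrho,\cdot)=k^{-(n-1)/2}u_\pm(\varrho/k,\cdot),\qquad \varrho\ge2k.$$
This scaling preserves the normalized norms on shells, up to constants. By (4), (6) and (16), $U_\pm$ is bounded in $H^1_{\rm loc}((0,\infty)\times Z)$, and $(D_0\mp\lambda_0)U_\pm\to0$ in $L^2_{\rm loc}$.

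We claim that $U_\pm\to0$ in $L^2_{\rm loc}$.

- If $\lambda_0\notin\mathbb R$, then $\|U_\pm\|^2\le Ck\|u_\pm\|^2\le C\varepsilon\|u_\pm\|^2\to0$.
- If $\lambda_0\in\mathbb R$, every limit $U$ satisfies $a_j(U)^2=O(2^{-j})$ by (17). So it vanishes by Lemma 5(ii).

The claim and (17) give $\sup\{\alpha_j:k2^j\ge\eta\}\to0$ for each fixed $\eta>0$. By a diagonal argument we can choose $J\to\infty$ such that

$$\eta:=k2^J\to0,\qquad d+\sup_{j\ge J}\alpha_j=o(\eta).\tag{18}$$

Let $u$ be either of $u_\pm$. By (16) and (18), Lemma 7(i) applies with $s=0$. So $u\to\psi\in\mathcal N$ in $L^2_{\rm loc}$. It suffices to show that $\psi=0$, for then $\sup_j\alpha_j\to0$, contrary to (15).

If $\mathcal N=0$ we are done. Otherwise $\mu\ge1$, and $a_j(\psi)\le C2^{-j}$ by Lemma 8. Pair the equation for $u$ with $\chi_J\psi$. Using $f\perp\psi$ and $\varepsilon\le2^{-J}$, we get
$$k\,|(u,\chi_J\psi)|\le|(u,d\chi_J\cdot\psi)|+|(f,(1-\chi_J)\psi)|\le C2^{-J}(\alpha_J+d).$$
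By (18), $(u,\chi_J\psi)\to0$.

For fixed $j_1$, summing (13) with $s_\pm=\pm1$ gives
$$\int_{r\ge2^{j_1}}\chi_J|u||\psi|\le C\sum_{j=j_1}^Ja_j(u)\le C2^{-\sigma j_1/2}+o(1).$$
Together with the local convergence, this shows $(u,\chi_J\psi)\to\|\psi\|^2$. Hence $\psi=0$. ∎

## 6. Sufficiency in Theorems 1 and 2

Taking $f_2=0$ in Proposition 9 gives the resolvent bound of Theorem 2(i).

Let $P_c$ be the orthogonal projection onto $(\ker D)^\perp$. For a bounded interval $I$ and $\tau\in I$, apply Proposition 9 with $\lambda=\tau+i|I|$, $f_1=0$ and $f_2=(D-\lambda)1_I(D)P_cv$. Since $\|f_2\|\le2|I|\,\|v\|$, we get

$$\|1_I(D)P_cv\|_Y\le C|I|^{1/2}\|v\|.\tag{19}$$

By (7) with $T=1_{B_R}P_c$, this proves the estimate in Theorem 2(iii).

**Proof of Theorem 2(ii).** Now $\mathcal N_\mu=\mathcal N=0$ and $P_c=1$. We first show that

$$\|1_{B_R}1_I(D)\|^2\le\rho_R(k)\,|I|\quad\text{for }I\subset[-k,k],\qquad \rho_R(k):=CR\min(1,Rk)^{2\mu}.\tag{20}$$

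Take $J_0,\eta_0$ from Lemma 7(ii) with $s=\mu$. If $k>\eta_02^{-J_0}$, then (20) follows from (19). Otherwise let $J$ be maximal with $k2^J\le\eta_0$. Apply (14) to $u=1_I(D)v$ with $\lambda\in I$, and use (19). This gives
$$a_j(u)\le C2^{\mu j}\big(k^\mu|I|^{1/2}+2^{J/2}|I|\big)\|v\|\qquad(j\le J).$$
Together with (19) for $j>J$, this proves (20) when $|I|\le2^{-J}k^{2\mu}$. The quantity $\|1_{B_R}1_I(D)\|^2=\|1_{B_R}1_I(D)1_{B_R}\|$ is subadditive in $I$, so (20) follows in general.

By (20), the spectral measure of $1_{B_R}v$ for $|D|$ has density at most $2\rho_R(k)\|v\|^2$. For $0<\delta<1$ put
$$F_\delta=(\omega'/\rho_R)^{1/2}1_{[\delta,1/\delta]},\qquad T=1_{B_R}F_\delta(|D|).$$
Then
$$\|T1_I(|H|)\|^2\le2\int_{\omega^{-1}(I)}\omega'(k)\,dk\le2|I|.$$
Apply (7), use $\omega'=k/\omega$, and let $\delta\to0$ by Fatou's lemma. This gives (3) with $e^{\mp it|H|}$ in place of $e^{-itH}$.

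Finally, split $u_0=u_0^++u_0^-$ according to the sign of $H$. Then $u(t)=\sum_\pm e^{\mp it|H|}u_0^\pm$. The splitting commutes with $|D|$, so (3) follows. ∎

**Proof of (a)⇒(b).** Put $Q_0=\||D|^{1/2}|H|^{1/2}u_0\|^2$. Then $Q_0\le\|Du_0\|\|Hu_0\|\le\|Hu_0\|^2$.

Since $D$ commutes with $|H|$, we have $Du(t)=\sum_\pm e^{\mp it|H|}Du_0^\pm$. The estimate just proved gives
$$\int a_j(Du)^2dt\le CQ_0 .$$

If $\mu\ge1$, then $R^{-2}\min(1,Rk)^{2\mu}\omega/k\le k\omega$. So (3) gives
$$\int2^{-2j}a_j(u)^2dt\le CQ_0 .$$
These constants are independent of $m$.

If $\mu\ge1/2$ and $m>0$, then $R^{-2}\min(1,Rk)^{2\mu}\omega/k\le\omega^2/m$. The last integral is then at most $Cm^{-1}\|Hu_0\|^2$.

In either case, (4) gives the corresponding bound for $\int a_j(\nabla u)^2dt$. Multiplying by $2^j$ and summing over $2^j<R$ proves (b), and also the last assertion of Theorem 1. ∎

The implication (b)⇒(c) is trivial.

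## 7. Necessity in Theorems 1 and 2

**Lemma 10.** Suppose that for every compact $K$,
$$\|1_K1_I(|D|)\|^2\le C_K|I|\qquad\text{for all }k\ge1\text{ and all intervals }I\subset[k,4k].$$
Then $M$ is nontrapping.

*Proof.* Put $\Pi_h=1_{[1/2,2]}(h|D|)$ for $h\le1/2$. On the corresponding range of frequencies, $k\mapsto hk^2$ has derivative at least $1$. So (7) gives
$$\int_{\mathbb R}\|1_Ke^{-ithD^2}\Pi_hv\|^2dt\le C_K'\|v\|^2,$$
uniformly in $h$.

Let $v_h$ be normalized coherent states at a unit covector $\xi_0$. Then $(h^2D^2-1)v_h\to0$, so $\Pi_hv_h-v_h\to0$. Let $\Phi_t$ be the Hamiltonian flow of $|\xi|_g^2$. Applying (8) to symbols transported by the flow shows that, for each fixed $t$, the semiclassical measure of $e^{-ithD^2}v_h$ is the point mass at $\Phi_t(\xi_0)$.

By Fatou's lemma, this geodesic spends finite total time in the interior of $K$. This holds for every compact $K$, and the speed is constant. Hence $r\to\infty$ at both ends. ∎

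**Necessity in Theorem 2.** The resolvent bound in (i) implies the hypothesis of Lemma 10 by Stone's formula. The estimate in (iii) implies it by (7). So both force nontrapping.

Letting $\lambda\to0$ in the resolvent bound gives $\|\varphi\|_Y\le C\|D\varphi\|_{Y_*}$ for $\varphi\in C_c^\infty$. For $\psi\in\mathcal N$ we get $\|\chi_J\psi\|_Y\le Ca_J(\psi)\to0$. So $\psi=0$. ∎

**Proof of (c)⇒(a).** For later use, let $P$ be either $1$ or $P_c$, and assume (c) only for data in the range of $P$. Splitting the data according to the sign of $H$ gives the same estimate for $e^{-it|H|}$.

Let $I=[k_1,k_2]\subset[0,\infty)$. Apply (7) with $Q=|H|$ to the operators $1_KP1_I(|D|)$ and $1_KDP1_I(|D|)$. We obtain

$$\|1_KP1_I(|D|)\|^2+\|1_KDP1_I(|D|)\|^2\le C_K\,\omega(k_2)^2\big(\omega(k_2)-\omega(k_1)\big).\tag{21}$$

For $I\subset[k,4k]$ with $k\ge1$, we have $\|D^{-1}1_I(|D|)\|\le1/k$. The bound on the second term of (21) therefore gives the hypothesis of Lemma 10. So $M$ is nontrapping.

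Taking $I=[0,k]$ in (21) gives
$$\|1_KP1_{[0,k]}(|D|)\|\le C_Kk^{\gamma+1/2}$$
for $k\le1$. For $k\ge1$ this is trivial. Decompose $\varphi\in C_c^\infty$ into frequencies at most $1/R$ and dyadic frequencies above $1/R$. Since $\gamma+1/2<2$, summation gives

$$\|1_KP\varphi\|\le C_KR^{-\gamma-1/2}\big(\|\varphi\|+R^2\|D^2\varphi\|\big)\qquad(R\ge1).\tag{22}$$

Now take $P=1$, $\psi\in\mathcal N_\gamma$, $R=2^J$ and $\varphi=\chi_J\psi$. Then
$$D^2\varphi=-(\Delta_g\chi_J)\psi-2\nabla_{\nabla\chi_J}\psi .$$
By (4), the bracket in (22) is $o(R^{\gamma+1/2})$. Hence $\psi$ vanishes on every compact set.

Thus $\mathcal N_\gamma=0$. This gives $\mathcal N=0$, and Lemma 8(ii) gives $\mu\ge\gamma$. ∎

Theorems 1 and 2 are now proved.

## 8. Examples and the counterexample

We use an elementary criterion. Let $\vartheta=|x|^2$ on $\mathbb R^n$, equipped with a complete metric. *If $\mathrm{Hess}\,\vartheta$ is positive definite on $\ker d\vartheta$ at every point, the metric is nontrapping.*

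Indeed, along a unit-speed geodesic every critical point of $\vartheta$ is then a nondegenerate minimum. So $\vartheta$ is eventually monotone in each time direction. If it had a finite limit, a sequence of time translates would converge to a geodesic on which $\vartheta$ is constant. That is impossible.

**Proof of Proposition 4.** Let $\psi\in\mathcal N$.

(i) The spinor $\psi'=e^{-(n-1)f/2}\psi$ is harmonic for $e^{2f}g$. In that metric, the formula for $D^2$ gives
$$\|\nabla(\chi_J\psi')\|\le\|D(\chi_J\psi')\|\to0.$$
So $|\psi'|$ is constant. Since $a_j(\psi)\to0$, the constant is zero.

(ii) On a surface, each half-spinor component of $\psi$ squares to a holomorphic or antiholomorphic one-form, of norm at most $C|\psi|^2$ [Hi]. On $\mathbb R^2$ this form equals $dF$ for a holomorphic or antiholomorphic function $F$.

Since $a_j(\psi)\to0$, there are circles $\{r=R\}$ with $R\to\infty$ along which $\int|dF|\to0$. The oscillation of $F$ on these circles tends to zero. By the maximum principle $F$ is constant, so $\psi=0$.

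(iii) Here $|x|^2|\mathrm{scal}|$ is small. Hardy's inequality and the formula for $D^2$ give $\||x|^{-1}\varphi\|\le C\|D\varphi\|$ on $C_c^\infty$. Taking $\varphi=\chi_J\psi$ gives $\psi=0$. Also $\mathrm{Hess}\,\vartheta=2\delta+O(|x||\partial g|)$ is positive definite, so the criterion applies. ∎

**Proof of Theorem 3.**

*A metric with a zero mode.* Hitchin [Hi] showed that some Berger metric $\hat g$ on $S^3$ has a harmonic spinor $\hat\psi\neq0$. Choose a point $o$ with $\hat\psi(o)\ne0$, and normal coordinates $y$ at $o$. By the disc theorem, we can identify $S^3\setminus\{o\}$ with $\mathbb R^3$ so that $x=y/|y|^2$ near $o$.

Let $g_1=w^2\hat g$, where $w>0$ is smooth and $w=|y|^{-2}$ near $o$. Since $\hat g-\delta$ vanishes to second order at $y=0$, we have $\partial^\alpha(g_1-\delta)=O(\langle x\rangle^{-2-|\alpha|})$. The spinor $w^{-1}\hat\psi$ is harmonic for $g_1$, and its norm is comparable to $|x|^{-2}$ at infinity.

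*Removing the trapping.* The tensor $\mathrm{Hess}_{g_1}\vartheta$ is positive definite outside a compact annulus in $\mathbb R^3\setminus\{0\}$. For $g=e^{2F(\vartheta)}g_1$ we have, on $\ker d\vartheta$,
$$\mathrm{Hess}_g\vartheta=\mathrm{Hess}_{g_1}\vartheta+F'(\vartheta)\,|d\vartheta|_{g_1}^2\,g_1 .$$
Choose $F$ smooth and nondecreasing, zero near infinity, and with $F'(\vartheta)$ large on the annulus. Then $g$ is nontrapping by the criterion, and $g=g_1$ near infinity.

By conformal covariance, $g$ has a harmonic spinor $\psi$ with $|\psi|\approx|x|^{-2}$ at infinity. So $\psi\in\ker D$. The solution $e^{-itH}\psi=e^{-itm\beta}\psi$ has time-independent modulus, and (1) fails.

*Failure on $(\ker D)^\perp$ for $m>0$.* Suppose (1) held on this subspace. Then (22) would hold with $P=P_c$ and $\gamma=1/2$. Take $R=2^J$ and $\varphi=R(\chi_{J+1}-\chi_J)\psi$. Then
$$(\varphi,\psi)\ge c>0,\qquad \|\varphi\|+R^2\|D^2\varphi\|\le CR^{1/2}.$$
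By (22), $\|1_{K_0}P_c\varphi\|\le CR^{-1/2}$, where $K_0$ is the set in Lemma 8.

For large $R$, $\varphi$ vanishes on $K_0$. So $(1-P_c)\varphi\in\ker D$ tends to zero in $L^2(K_0)$. By Lemma 8(i) it tends to zero in $L^2(M)$. This contradicts $((1-P_c)\varphi,\psi)=(\varphi,\psi)\ge c$. ∎

## 9. Strichartz estimates without smallness

**Corollary 11.** Let $g$ be a nontrapping metric on $\mathbb R^n$, $n\ge3$, with $\ker D=0$. Assume that $\partial^\alpha(g-\delta)=O(\langle x\rangle^{-\sigma-|\alpha|})$ for some $\sigma>0$ and all $\alpha$. Let $2<p,q<\infty$ satisfy
$$\frac1p\le\frac{n-1}2\Big(\frac12-\frac1q\Big),\qquad s:=n\Big(\frac12-\frac1q\Big)-\frac1p\in(0,1).$$
Then, writing spinors in the orthonormal frame $g^{-1/2}$,
$$\|e^{-itD}u_0\|_{L^p(\mathbb R;L^q)}\le C\|u_0\|_{\dot H^s}.$$

*Proof.* Let $\Lambda=\sqrt{-\Delta_g}$ be the scalar operator, acting componentwise. Let $X_0$ and $X_1$ be the completions of $C_c^\infty$ for the norms
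$$\|v\|_{X_0}=\|\langle x\rangle^{-(1+\sigma)/2}v\|,\qquad \|v\|_{X_1}=\|\partial v\|_{X_0}+\|\langle x\rangle^{-1}v\|_{X_0}.$$
Put $X_\theta=[X_0,X_1]_\theta$.

Sogge and Wang [SW, Theorems 1.2 and 1.4] show that $e^{\pm it\Lambda}$ maps $\dot H^\theta$ to $L^2_tX_\theta$ for $\theta=0,1$, and maps $\dot H^s$ to $L^p_tL^q_x$. By Theorems 1 and 2(iii) and Hardy's inequality, $e^{-itD}$ also maps $\dot H^\theta$ to $L^2_tX_\theta$ for $\theta=0,1$. Interpolation extends the $L^2_tX_\theta$ bounds for both flows to $\theta\in[0,1]$. Likewise, Hardy's inequality, duality and interpolation give $D:\dot H^s\to\dot H^{s-1}$, and $\|\Lambda^\theta v\|\approx\|v\|_{\dot H^\theta}$ for $|\theta|\le1$.

Write $D^2=\Lambda^2+V$. The operator $V$ is symmetric and satisfies
$$|Vv|\le C\langle x\rangle^{-1-\sigma}\big(|\partial v|+\langle x\rangle^{-1}|v|\big).$$
So $V:X_1\to X_0^*$, and by symmetry $V:X_0\to X_1^*$. Hence $V:X_s\to X_{1-s}^*$.

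Thus $u=e^{-itD}u_0$ solves $(\partial_t^2+\Lambda^2)u=-Vu$, with data in $\dot H^s\times\dot H^{s-1}$ and source in $L^2_tX^*_{1-s}$. Both have norm at most $C\|u_0\|_{\dot H^s}$.

By duality, $F\mapsto\int e^{\mp it\Lambda}F(t)\,dt$ maps $L^2_tX_{1-s}^*$ to $\dot H^{s-1}$. Since $p>2$, the Christ–Kiselev lemma [CK] passes from the full time integral to the retarded one. Duhamel's formula completes the proof. ∎
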